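\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Stabilizers of incompressible surfaces bounding a random word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magee and Puder asked whether, for most words in the commutator subgroup
of a free group, the incompressible surfaces bounding the word have
trivial stabilizers in the mapping class group. The question is answered
in the negative. Any group that occurs as such a stabilizer for one word
is shown to occur for almost every word, on a surface whose genus is
within a constant factor of the commutator length. The proof exhibits a
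random word as an embedded copy of a prescribed word times a surface
word. The result is applied to realize all pure braid groups.
\end{abstract}

\section{Introduction}

An expression of a word $w$ in a free group as a product of $g$
commutators is the same thing as a map from a surface of genus $g$ to a
rose, with boundary $w$. Culler \cite{Cu} used this to compute commutator
length. The mapping class group permutes these expressions, and Magee and
Puder \cite{MP} discovered that the stabilizers of the action govern
matrix integrals. For large $n$, the expected trace of $w$ in independent
Haar distributed $n\times n$ unitary matrices is a sum over the orbits,
in which a map $f$ of genus $g$ contributes $n^{1-2g}$ times the
$L^2$-Euler characteristic of its stabilizer $\MCG(f)$.

The map $f$ is called {\em incompressible} if it kills no essential simple
closed curve. A word has only finitely many orbits of incompressible maps,
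and their stabilizers have finite classifying spaces \cite{MP}. The
stabilizer is trivial when $f$ is injective on the fundamental group, and
the examples in \cite{MP} where it is not trivial come from special words
such as $[x,y]^2$ and $[x,y][x,z]$. In \cite[Section 6]{MP} it is asked
whether, for most words of a given length in the commutator subgroup, the
stabilizers of incompressible solutions are trivial.

In this paper we show that they are not, and that being generic places no
restriction on them at all. If a group is the stabilizer of an
incompressible map for a single word, in a free group of any rank, then it
is the stabilizer of an incompressible map for almost every word. For a
word of length $L$ the same goes for a direct product of up to $L/\log L$
copies of the group. The surfaces we find have genus $O(L/\log L)$, which
is the order of the commutator length. We do not know what happens if one
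insists on the least possible genus.

The reason behind this is a normal form. Given a product of commutators
$v$, almost every word is the image of
$v\,[a_1,b_1]\cdots[a_g,b_g]$ under an injective homomorphism of free
groups. Without the factor $v$, this is a version of a theorem of Calegari
and Walker \cite{CW2}, who glued random words into folded fatgraphs to
produce surface subgroups. We follow their general plan, which is to match
long subwords with their inverses, and to dispose of what is left over
using a stock of small loops pinched off in advance. The stock works as an
absorber in the sense of \cite{RRS}. What is added here is a way of
regrouping the stock so that it can supply any prescribed homologically
trivial collection of short loops. Some of those loops cancel the leftover
letters, and the others carry the copies of $v$.

Section \ref{prelim} fixes the definitions and describes how stabilizers
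behave when a surface is cut along an arc. The normal form is proved in
Section \ref{normal}, and Section \ref{stab} deduces from it the theorem
on stabilizers. In the last section we compute the stabilizers for a
family of words, and obtain the pure braid groups.

\section{Solutions and their stabilizers}\label{prelim}

\subsection{Preliminaries}

Let $F$ be the free group on $x_1,\dots,x_r$, where $r\geq 2$. A
{\em letter} is one of the elements $x_i^{\pm1}$, and
$[a,b]=aba^{-1}b^{-1}$. The words in $[F,F]$ have even length. We say that
a statement holds for {\em almost every word} if, for all sufficiently
large even $L$, it fails for at most a fraction $\exp(-L^{1/4})$ of the
reduced words of length $L$ in $[F,F]$. The symbol $L$ always denotes this
length.

Let $S$ be a compact connected oriented surface with one boundary
component, and with a base point on the boundary. Let $H$ be a free group
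and $w\in[H,H]$. A {\em solution} for $w$ is a homomorphism
$f:\pi_1(S)\rightarrow H$ taking the boundary loop to $w$, and its genus
is the genus of $S$. Suppose that $X$ is a graph with fundamental group
$H$, and fix a loop in $X$ representing $w$. Since $X$ is aspherical,
solutions correspond to homotopy classes, relative to $\partial S$, of
maps $S\rightarrow X$ extending that loop. We use the same name for the
homomorphism and for the map. A solution is {\em incompressible} if every
simple closed curve that it kills bounds a disk in $S$. Solutions of least
genus are incompressible, as surgery on an essential curve lowers the
genus.

The mapping class group $\MCG(S)$ consists of the isotopy classes of
homeomorphisms fixing $\partial S$ pointwise. The {\em stabilizer} of $f$
is
\begin{equation}
\MCG(f)=\{\phi\in\MCG(S)\ :\ f\circ\phi_*=f\}.
\end{equation}
Neither incompressibility nor the stabilizer changes when $f$ is followed
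by an injective homomorphism. As $\MCG(S)$ acts faithfully on $\pi_1(S)$,
an injective solution is incompressible and has trivial stabilizer.

We need one more standard fact, see \cite[ch.\ 1--3]{FM}. Given disjoint
properly embedded arcs in $S$, the mapping classes that preserve the
homotopy class of each arc, relative to its endpoints, form a copy of the
mapping class group of the surface cut along the arcs.

\subsection{Cutting along arcs}

\begin{lemma}\label{arc}
Let $f:S\rightarrow X$ be an incompressible solution, transverse to a
point $q$ inside an edge of $X$. Suppose that $\partial S$ crosses $q$
exactly twice, so that $f^{-1}(q)$ contains a single arc $\alpha$. Then
every element of $\MCG(f)$ preserves the homotopy class of $\alpha$
relative to its endpoints.
\end{lemma}

\begin{proof}
Let $\phi\in\MCG(f)$, and let $G:S\times[0,1]\rightarrow X$ be a homotopy
from $f$ to $f\circ\phi$ relative to $\partial S$. After a perturbation,
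$G^{-1}(q)$ is a two-sided surface on which the height is a Morse
function, with interior critical points at distinct heights. A regular
level of this surface consists of some circles and one arc with the same
endpoints as $\alpha$. The circles are killed by $f$, so they bound disks.
The levels are oriented. Hence at a critical height the arc is either
unaffected, or band summed with one of the circles, or made to split off a
circle. None of these changes its homotopy class. The arcs at heights $0$
and $1$ are $\alpha$ and $\phi^{-1}(\alpha)$.
\end{proof}

If $f_i:\pi_1(S_i)\rightarrow H_i$ is a solution for $w_i$, where
$i=1,2$, then the boundary connected sum of $S_1$ and $S_2$ carries a
solution $f_1\natural f_2$ for $w_1w_2$ in the free product $H_1*H_2$.

\begin{lemma}\label{sum}
If $f_1$ and $f_2$ are incompressible then so is $f_1\natural f_2$, and
\begin{equation}
\MCG(f_1\natural f_2)\cong\MCG(f_1)\times\MCG(f_2).
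\end{equation}
\end{lemma}

\begin{proof}
Form $X$ by joining graphs for $H_1$ and $H_2$ with an edge, and let $q$
be the midpoint of that edge. Realize $f=f_1\natural f_2$ so that
$f^{-1}(q)$ is the arc $\alpha$ separating $S_1$ from $S_2$.

Let $c$ be a simple closed curve killed by $f$, isotoped to meet $\alpha$
as few times as possible. Suppose that it does meet $\alpha$. Then $c$ is
cut into arcs lying alternately in $S_1$ and $S_2$, and $f$ takes them to
loops at $q$. By the normal form in a free product, one of these loops is
null-homotopic. The corresponding arc and a piece of $\alpha$ form a
simple closed curve in some $S_i$ that is killed by $f_i$. This curve
bounds a disk, so the number of intersections can be reduced, which is a
contradiction. Thus $c$ lies in $S_1$ or $S_2$, where it bounds a disk.

By Lemma \ref{arc}, $\MCG(f)$ is contained in
$\MCG(S_1)\times\MCG(S_2)$. An element of this product fixes $f$ exactly
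when its two factors fix $f_1$ and $f_2$.
\end{proof}

\subsection{Folded graphs}

We consider finite graphs whose oriented edges are labeled by letters, so
that reversing an edge inverts its label. The {\em directions} at a vertex
are the labels of the edges leaving it, and the other letters are
{\em free} at that vertex. A graph is {\em folded} if at each vertex the
edges leaving it have distinct labels. The following facts are due to
Stallings \cite{St}. In a folded graph a path without backtracking reads a
reduced word, so the fundamental group of a connected folded graph embeds
in $F$. Every finitely generated subgroup arises in this way. If the
subgroup has infinite index, then some vertex of its graph has a free
letter.

Call a finite collection of closed paths in a graph {\em peripheral} if
there is a homotopy equivalence from a compact oriented surface to the
graph that carries the oriented boundary components to the given paths.
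The graph and the surface may be disconnected. The property depends only
on the free homotopy classes of the paths.

Suppose that $\gamma$ and $\gamma'$ are two members of a peripheral
collection, and that they pass through distinct vertices $p$ and $p'$.
Identify $p$ with $p'$, and replace the two paths by the one that follows
$\gamma$ with a detour around $\gamma'$ at $p$. We refer to this as
{\em joining} $p$ to $p'$. The new collection is peripheral in the new
graph, since up to homotopy we have attached a band to the surface between
two of its boundary components.

\section{A normal form for a random word}\label{normal}

Fix a finitely generated free group $E$ and a nontrivial element
$v\in[E,E]$. Let $E_1,E_2,\dots$ be copies of $E$, and let $v_j\in E_j$ be
the copy of $v$.

\begin{theorem}\label{form}
There is a constant $C$, depending only on $r$, $E$ and $v$, such that
almost every word $w$ has the following property. For each integer $N$
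with $0\leq N\leq L/\log L$, there are an integer $g\leq CL/\log L$ and an
injective homomorphism
\begin{equation}
E_1*\cdots*E_N*\langle a_1,b_1,\dots,a_g,b_g\rangle\rightarrow F
\end{equation}
that takes $v_1\cdots v_N\,[a_1,b_1]\cdots[a_g,b_g]$ to $w$.
\end{theorem}

\begin{proof}
We will build a folded graph in which $w$ is read along a closed path. The
first task is to prepare the stock of small loops, and to find many copies
of it inside a random word. This takes two lemmas. The second task is to
glue the word up.

A {\em lollipop} is a reduced word $ucu^{-1}$, where $c$ is nonempty and
cyclically reduced and $u$ has length at least two. Let $\Lambda$ be the
free abelian group on the set of lollipops, and let
$h:\Lambda\rightarrow H_1(F;\Z)$ be given by abelianization. A {\em cap}
is a connected folded graph $K$ together with a peripheral collection of
closed paths. The paths are required to be based at distinct leaves of
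$K$, to have no backtracking, and to read lollipops. The sum of these
lollipops is denoted $\partial K\in\Lambda$. Clearly $h(\partial K)=0$.

\begin{lemma}\label{caps}
The kernel of $h$ is generated by the elements $\partial K$, where $K$ is
a cap.
\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $\Lambda$ by the subgroup that these elements
generate.

Suppose that $\beta$ and $\beta'$ are lollipops that are conjugate in $F$.
They are read in the same labeled circle, each with a stem of length at
least two attached. At a vertex of the circle there are
$(2r-2)(2r-1)\geq6$ ways to attach a stem of length two so that the graph
stays folded. Choose one that is not an initial segment of either of the
given stems. Let $\beta''$ be the lollipop read from its tip by going
around the circle backwards. Attach to the circle the new stem and the
stem of $\beta$, sharing the first edge if they begin alike. This is a
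cap, whose surface is an annulus, so $\beta+\beta''=0$ in $Q$. In the same
way $\beta'+\beta''=0$.

Every nontrivial element of $F$ is conjugate to a lollipop. We can
therefore define $\psi:F\rightarrow Q$ by sending an element to the class
of any lollipop conjugate to it, and putting $\psi(1)=0$. The last
paragraph also shows that $\psi(a^{-1})=-\psi(a)$.

Next suppose that $a$ and $b$ do not commute and do not generate $F$. They
are a basis of the subgroup they generate. This subgroup has infinite
index, because a proper subgroup of finite index has rank at least three.
At a free letter of its graph attach an edge, followed by three edges
ending in leaves. From these three leaves draw closed paths without
backtracking that are freely homotopic to $a$, $b$ and $(ab)^{-1}$. The
result is a cap, whose surface is a pair of pants. Hence
\begin{equation}\label{pants}
\psi(ab)=\psi(a)+\psi(b).
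\end{equation}

In fact (\ref{pants}) holds for all $a$ and $b$. We may assume that $a$,
$b$ and $ab$ are nontrivial. The elements $e$ such that the homology class
of $e$ is divisible by $2$ and that of $be$ is divisible by $3$ form a
coset of a subgroup of finite index. Three cosets of cyclic subgroups
cannot cover it. So we can choose such an $e$ that commutes with neither
$b$ nor $ab$, and for which $be$ does not commute with $a$. None of the
pairs $(b,e)$, $(ab,e)$, $(a,be)$ generates $F$, as one sees in homology
modulo $2$ or $3$. Thus
\begin{equation}
\psi(ab)+\psi(e)=\psi(abe)=\psi(a)+\psi(be)=\psi(a)+\psi(b)+\psi(e).
\end{equation}
It follows that $\psi$ is a homomorphism to an abelian group, and so the
quotient map $\Lambda\rightarrow Q$ factors through $h$.
\end{proof}

We now make a series of choices, none of which depends on $L$. Embed $E$
in $F$ with infinite index. Attach a path of length two at a free letter
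of its graph, and call the result $K_0$. Identify $E$ with the fundamental
group of $K_0$ based at the new leaf. Then $v$ is represented by a closed
path reading a lollipop $\beta_0$, and $h(\beta_0)=0$.

Let $\Lambda_0\subset\Lambda$ be spanned by $\beta_0$ and the lollipops of
length at most $13$. The group $\Lambda_0\cap\ker h$ has a finite basis,
and Lemma \ref{caps} applies to each basis element. Consequently there are
caps $K_1,\dots,K_s$ and a constant $A\geq1$ such that every
$M\in\Lambda_0\cap\ker h$ can be written as
\begin{equation}\label{absorb}
M=\sum_{i=1}^s n_i\,\partial K_i,\qquad n_i\in\Z,\qquad |n_i|\leq A\|M\|.
\end{equation}
Here $\|M\|$ is the sum of the absolute values of the coefficients of $M$.

List the lollipops in $\partial K_1+\cdots+\partial K_s$, with
multiplicity, as $\beta_1,\dots,\beta_n$. Choose a folded tree $Y$ with
leaves $o,l_1,\dots,l_n$, so that the direction at $o$ is $x_1$ and the
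direction at $l_j$ is not the first letter of $\beta_j$. Walk once around
$Y$ starting from $o$, and insert $\beta_j$ on reaching $l_j$. This spells
a reduced word $z\in[F,F]$ that begins with $x_1$ and ends with
$x_1^{-1}$. The two reduced words
\begin{equation}
Z_1=x_2\,z\,x_2x_2,\qquad Z_2=x_2x_2\,z\,x_2
\end{equation}
are distinct and have the same length $\ell$. Let
$\epsilon=1/\big(2r(2r-1)^{\ell-1}\big)$, and fix an integer $J$ with
$\epsilon J\geq 8A$.

From now on $L$ is large, and
\begin{equation}
T=\left\lfloor\frac{\log L}{4\log(2r-1)}\right\rfloor .
\end{equation}
In particular $J\ell\leq T\leq\log L$. A {\em block} is a reduced word
$apb$, where $a$ and $b$ are letters and the {\em core} $p$ has length
$T$. The first $J\ell$ letters of $p$ are divided into $J$ consecutive
{\em windows} of length $\ell$. A window is {\em special} if it reads
$Z_1$ or $Z_2$. Let $\sigma(p)$ be obtained from $p$ by exchanging $Z_1$
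and $Z_2$ in all special windows. Since both begin and end with $x_2$,
this is an involution on the reduced words of length $T$, and it preserves
their first and last letters.

For each $p$, choose a permutation $a\mapsto a'$ without fixed points of
the $2r-1$ letters that can precede $p$. Choose another such permutation
$b\mapsto b'$ of the letters that can follow $p$. The {\em partner} of
$apb$ is the block $(a'\sigma(p)b')^{-1}$. Taking partners is a bijection
of the set of blocks.

\begin{lemma}\label{random}
For almost every word $w$, the cyclic reduction $W$ of $w$ contains
disjoint blocks, arranged in pairs consisting of a block and its partner,
such that the following hold.
\begin{itemize}
\item[(a)] At most $3L/T$ letters of $W$ lie outside the cores of these
blocks.
\item[(b)] The total number $R$ of special windows in the first members of
the pairs satisfies $4AL/T\leq R\leq JL/T$.
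\end{itemize}
\end{lemma}

\begin{proof}
At first let $w$ be uniformly distributed among all reduced words of
length $L$. Its letters form a stationary Markov chain. Put
$m=\lfloor L/(2T+4)\rfloor$, and cut the beginning of $w$ into two runs of
$m$ consecutive blocks. The number of possible blocks is
$B=2r(2r-1)^{T+1}=O(L^{1/4})$, and each of them occurs $m/B$ times on
average in each run.

Two copies of the chain can be coupled so that, at each step, they merge
with probability at least $2/3$. Therefore revealing one more block of a
run changes the conditional expectation of the number of occurrences of a
given block by at most $1+\sum_{j\geq1}3^{-j}<2$. By Azuma's inequality,
all $2B$ of these numbers are within $L^{2/3}$ of $m/B$, except with
probability at most $4B\exp(-L^{1/3}/8)$. Moreover, cyclic reduction
removes at most $\sqrt L$ letters from each end of $w$, except with
probability at most $(2r-1)^{-\lfloor\sqrt L\rfloor}$.

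Outside these events, for each possible block pair off
$\lfloor m/B-L^{2/3}\rfloor$ of its occurrences in the first run with
occurrences of its partner in the second run. Discard the $O(\sqrt L)$
pairs that are not contained in $W$. There remain $m-O(L^{11/12})$ pairs.
The number of letters outside their cores is at most
$2L/T+O(L^{11/12}\log L)$, which gives (a). A given window is special in a
fraction $2\epsilon$ of all blocks, so
\begin{equation}
R=2\epsilon JB\left\lfloor m/B-L^{2/3}\right\rfloor-O(\sqrt L)
=(1+o(1))\,\epsilon JL/T.
\end{equation}
This gives the lower bound in (b). The upper bound holds because there are
at most $L/T$ blocks.

It remains to condition on $w\in[F,F]$. Sort the reduced words of length
$L/2-2$ by their homology class and their last letter. There are at most
$2rL^r$ classes. If $u$ and $u'$ are in the same class and end in the
letter $a$, and if $b\neq a^{\pm1}$ is a letter, then
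$u\,[b,a]\,u'^{-1}$ is a reduced word of length $L$ in $[F,F]$. By the
Cauchy--Schwarz inequality, $w$ lies in $[F,F]$ with probability at least
$(2r-1)^{-5}L^{-r}$. Dividing the exceptional probabilities by this number
leaves less than $\exp(-L^{1/4})$ for large $L$.
\end{proof}

Let $W$ be as in Lemma \ref{random}, and let $0\leq N\leq L/\log L$. We
glue $W$ up in three stages.

\medskip\noindent{\em Gluing the cores.}
Each special window contains a copy of $z$, and the corresponding part of
the partner block contains a copy of $z^{-1}$. Delete all of these from
$W$, and write the resulting cyclic word on a circle. The two cores in a
pair now read inverse words, in which each special window has become
$x_2^3$. Identify the two cores.

The resulting graph is folded. Indeed, for the pair formed by $apb$ and
its partner, the directions at the start of the core are $a^{-1}$,
$a'^{-1}$ and the first letter of $p$, and these are distinct. The other
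end is similar. The edges outside the cores form disjoint oriented
circles, which we call the {\em remainders}. Their total length is at most
$3L/T$. Since $W$ and $z$ lie in $[F,F]$, their labels sum to zero in
$H_1(F;\Z)$.

Let $\gamma$ be the image of the original circle. The mapping cylinder of
$\gamma$ is an annulus in which pairs of disjoint arcs of one boundary
component have been glued, reversing their orientations. It is therefore
an oriented surface. This shows that $\gamma$ and the reversed remainders
form a peripheral collection.

Each of the $R$ paths $x_2^3$ that came from a special window has two
inner vertices. Because $\sigma$ exchanges $Z_1$ and $Z_2$, the word $z$
was deleted at one of them and $z^{-1}$ at the other. Attach a copy of $Y$
at each, by its leaf $o$. The graph stays folded, as $x_1$ was free at
these vertices. We call the tree {\em positive} or {\em negative}
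according to whether $z$ or $z^{-1}$ was deleted there. Reroute $\gamma$
so that it walks around each tree in the appropriate sense. To make
$\gamma$ read $W$ again, we have to insert $\beta_j$ at the leaf $l_j$ of
each of the $R$ positive trees, and $\beta_j^{-1}$ at the leaf $l_j$ of
each of the $R$ negative trees.

\medskip\noindent{\em Cutting the remainders into cells.}
Any two cores are separated by at least two letters of $W$. Hence each
remainder contains bivalent vertices of the graph, and consecutive ones
are at distance at most two. Let $q_1,\dots,q_t$ be the bivalent vertices
on a remainder, in order.

If $t\leq3$, call the remainder a {\em cell} and call $q_1$ its
{\em mark}. If $t\geq4$, triangulate the polygon $q_1\cdots q_t$ by the
zigzag of diagonals $q_2q_t,\ q_tq_3,\ q_3q_{t-1},\dots$, so that at most
two diagonals meet at any corner. For each diagonal add to the graph a new
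path of length three. There are $2r-2\geq2$ free letters at each corner,
so the first and last edges of these paths can be labeled keeping the
graph folded, and then so can the middle edges. The triangles are now the
cells, oriented so that their sum is the remainder. Each triangle has a
diagonal among its sides, and each diagonal has two inner vertices and
borders two triangles. So we can give the triangles distinct marks at
inner vertices of their diagonals.

On the surface, adding a diagonal amounts to attaching a band that splits
a boundary component in two. Thus $\gamma$ and the reversed cells are
peripheral. There are at most $3L/T$ cells, and each is an embedded circle
of length at most $9$. At each mark attach a path of length two, keeping
the graph folded, and call its free end a {\em tip}. Let $\mu_\Delta$ be
the lollipop read from the tip of the cell $\Delta$ by going around
$\Delta$ backwards. It has length at most $13$, and
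$\sum_\Delta h(\mu_\Delta)=0$.

\medskip\noindent{\em Distributing the lollipops.}
The element $M=\sum_\Delta\mu_\Delta+N\beta_0$ lies in
$\Lambda_0\cap\ker h$, and $\|M\|\leq4L/T$. Write it as in (\ref{absorb}).
By Lemma \ref{random}(b) we have $|n_i|\leq R$, and so all coefficients
are nonnegative in the identity
\begin{equation}\label{regroup}
R\sum_{i=1}^s\partial K_i
=\sum_\Delta\mu_\Delta+\sum_{i=1}^s(R-n_i)\,\partial K_i+N\beta_0 .
\end{equation}
The left side lists the lollipops that have to be inserted at the leaves
of the positive trees. Take $R-n_i$ new copies of each cap $K_i$.
Following (\ref{regroup}), join leaves of the positive trees to the tips
of the cells and to the base points of the paths in the new caps, so that
each leaf receives the lollipop it needs. This uses all the tips and base
points, and leaves $N$ of the leaves unused, each needing $\beta_0$. To
the leaves of each negative tree join one more copy of $K_1,\dots,K_s$,
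with their paths reversed.

Call the resulting graph $\Gamma'$. Each joining creates a bivalent
vertex, whose two directions are distinct by the choice of $Y$. So
$\Gamma'$ is folded. Every other member of the peripheral collection has
been spliced into $\gamma$, leaving a single closed path $\gamma'$. Hence
$\Gamma'$ is homotopy equivalent to a surface with one boundary component,
and $\pi_1(\Gamma')$ has a basis in which
\begin{equation}
\gamma'=[a_1,b_1]\cdots[a_g,b_g].
\end{equation}
The numbers of cores, diagonals, caps and joinings are all $O(L/T)$, and
each changes the Euler characteristic by a bounded amount. Therefore
$g\leq CL/\log L$.

Finally, attach a copy of $K_0$ at each of the $N$ unused leaves, and
insert there the path reading $\beta_0$. We obtain a connected folded
graph $\Gamma$ and a closed path in it that reads $W$. This path has the
form
\begin{equation}
\delta_0\,\beta^{(1)}\delta_1\,\beta^{(2)}\cdots\beta^{(N)}\delta_N,
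\end{equation}
where $\delta_0\cdots\delta_N=\gamma'$ and $\beta^{(j)}$ represents $v$ in
the $j$-th copy of $K_0$. That copy meets the rest of $\Gamma$ in a single
vertex. Connect it to the base point along $\delta_0\cdots\delta_{j-1}$.
Then $\pi_1(\Gamma)=E_1*\cdots*E_N*\pi_1(\Gamma')$, and the path
represents $v_1\cdots v_N\gamma'$. Since $\Gamma$ is folded, reading
labels embeds $\pi_1(\Gamma)$ in $F$. The image of the path is conjugate
to $w$, and we finish by composing with an inner automorphism of $F$.
\end{proof}

\section{The stabilizers for a random word}\label{stab}

\begin{theorem}\label{main}
Let $f_0$ be an incompressible solution for a nontrivial word $v$ in a
finitely generated free group, and let $G=\MCG(f_0)$. There is a constant
$C'$ such that almost every word $w\in[F,F]$ has the following property.
For each integer $N$ with $0\leq N\leq L/\log L$, there is an
incompressible solution $f$ for $w$, of genus at most $C'L/\log L$, with
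\begin{equation}
\MCG(f)\cong G^N.
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem \ref{form} to $v$. Let $f_j$ be the copy of $f_0$ that is a
solution for $v_j$ in $E_j$. Let $f'$ be the solution for
$[a_1,b_1]\cdots[a_g,b_g]$ given by an isomorphism of the fundamental
group of the surface of genus $g$ with
$\langle a_1,b_1,\dots,a_g,b_g\rangle$. It is incompressible and has
trivial stabilizer. By Lemma \ref{sum} and induction,
\begin{equation}
f_1\natural\cdots\natural f_N\natural f'
\end{equation}
is incompressible with stabilizer $G^N$. Follow it by the injective
homomorphism of Theorem \ref{form} to obtain $f$. If $f_0$ has genus
$g_0$, then $f$ has genus $Ng_0+g\leq(g_0+C)L/\log L$.
\end{proof}

\begin{remark}
The bound on the genus is sharp up to the constant.
\end{remark}
Calegari and Walker \cite{CW1} proved that the stable commutator length of
a random word of length $L$ in $[F,F]$ is
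$(1+o(1))\log(2r-1)\,L/(6\log L)$ with probability tending to one. This
is a lower bound for the genus of every solution. The solutions in Theorem
\ref{main} have least genus only up to such a constant factor. Whether the
solutions of exactly least genus usually have trivial stabilizers remains
open.

\section{Computing some stabilizers}

To apply Theorem \ref{main} we need solutions whose stabilizers are known.
Let $PB_k$ denote the pure braid group on $k$ strands. Small cases of the
following family appear among the examples in \cite{MP}.

\begin{prop}\label{braid}
Let $E$ be free on $x,y_1,\dots,y_k$, where $k\geq2$. The word
\begin{equation}
v=[x,y_1][x,y_2]\cdots[x,y_k]
\end{equation}
has an incompressible solution of genus $k$ whose stabilizer is isomorphic
to $PB_k$.
\end{prop}

\begin{proof}
Let $X$ be the rose with petals $x,y_1,\dots,y_k$, and let $q_i$ be the
midpoint of the petal $y_i$. Let $D$ be a disk with $k$ holes, with inner
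boundary components $c_1,\dots,c_k$. Map $D$ to the petal $x$, with degree
$k$ on the outer boundary and degree $-1$ on each $c_i$. Attach $k$ bands,
the $i$-th running from the end of the $i$-th turn of the outer boundary
to $c_i$, and map the $i$-th band around the petal $y_i$. The result is a
surface $S$ with one boundary component and Euler characteristic $1-2k$,
together with a solution $f_0:S\rightarrow X$ for $v$.

We claim that no solution has smaller genus. Make a solution transverse to
the points $q_i$. Surgery removes the circles in their preimages without
raising the genus, and leaves $k$ arcs. Cutting along these arcs gives a
surface that maps to a space homotopy equivalent to the petal $x$. It has
$k$ boundary components of degree $-1$ and one of degree $k$. The degrees
sum to zero on each connected component, so the cut surface is connected
and has Euler characteristic at most $1-k$. The original surface therefore
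has Euler characteristic at most $1-2k$. In particular $f_0$ is
incompressible.

By Lemma \ref{arc}, the stabilizer of $f_0$ preserves the $k$ arcs
$f_0^{-1}(q_i)$, so it lies in $\MCG(D)$. Regard the restriction of $f_0$
to $D$ as a map to the circle group. For $\phi\in\MCG(D)$, the quotient
$(f_0\circ\phi)/f_0$ equals $1$ on $\partial D$, and defines a class
\begin{equation}
\delta(\phi)\in H^1(D,\partial D;\Z)\cong H_1(D;\Z).
\end{equation}
If $\delta(\phi)=0$ then $f_0\circ\phi$ is homotopic to $f_0$ relative to
$\partial D$, so $\phi$ fixes $f_0$. The converse holds because
$H_1(D,\partial D)$ is generated by paths in $D$ with endpoints on
$\partial S$, and the fundamental group of the petal injects into $E$.

The group $\MCG(D)$ acts trivially on $H_1(D;\Z)$, so $\delta$ is a
homomorphism. It takes the Dehn twist about $c_i$ to $\pm[c_i]$, and these
classes form a basis of $H_1(D;\Z)$. The twists are central, so $\MCG(D)$
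is the direct product of $\ker\delta$ and the group they generate. The
quotient of $\MCG(D)$ by these twists is $PB_k$ \cite{FM}. Hence
$\MCG(f_0)=\ker\delta\cong PB_k$.
\end{proof}

Together with Theorem \ref{main}, this answers the question of Magee and
Puder.

\begin{cor}
Let $k\geq2$. Almost every word in $[F,F]$ has, for each
$N\leq L/\log L$, an incompressible solution of genus $O(L/\log L)$ whose
stabilizer is isomorphic to $(PB_k)^N$. In particular, the proportion of
words of length $L$ in $[F,F]$ all of whose incompressible solutions have
trivial stabilizers is at most $\exp(-L^{1/4})$ for large even $L$.
\qed
\end{cor}

We close with three further consequences. Since $PB_2\cong\Z$, almost
every word has an incompressible solution whose stabilizer is free abelian
of rank proportional to the genus. Up to the constant, that is the largest
rank possible in a mapping class group \cite{BLM}. Every right-angled
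Artin group embeds in some pure braid group \cite{KK}, so any given one
embeds in such a stabilizer for almost every word. Lastly, the solution of
genus two for $[x,y]^2$ has a free stabilizer of rank five \cite{MP}.
Thus, for almost every word, each of the numbers $(-4)^N$ with
$0\leq N\leq L/\log L$ occurs as the weight of an incompressible solution
in the expansion of the expected trace.

\end{document}
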